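\documentclass[11pt]{article}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}

\newcommand{\proof}{{\noindent {\bfseries Proof:}\quad }}
\newcommand{\tens}{\mathop{\otimes}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}
\title{One-sided invertible ideals and completions of noncommutative Noetherian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hajarnavis proved that in a prime Noetherian ring with a polynomial identity, a maximal ideal which is invertible on one side is invertible. We show that this is false without the identity. There is a fully bounded Noetherian domain, of Krull dimension one and global dimension two, with a maximal ideal which is principal on the right but is neither projective nor a generator on the left. The example comes from a noncommutative version, in dimension one, of Lech's theorem on completions of domains. Two things survive in every prime Noetherian ring: a non-idempotent maximal ideal which is projective on the right is left localisable, and it is invertible if it lies in the Jacobson radical. We finish by showing that every finite directed graph with a loop at each vertex occurs as the graph of links between the maximal ideals of a Noetherian domain.
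\end{abstract}

\section{Introduction}
This paper is about the difference between invertibility of an ideal and invertibility on one side only. Invertible ideals of a prime Noetherian ring behave much as divisors do in commutative algebra, but the hypotheses met in practice often supply only half of the definition. For example, a non-idempotent maximal ideal $M$ of $R$ which is projective as a right module satisfies $M^*M=R$, where $M^*$ is its dual, and nothing is immediately known about the product in the other order. The problem is whether such an ideal, or more generally any maximal ideal with $M^*M=R$, has to be invertible.

For rings satisfying a polynomial identity (PI rings) the answer is yes. Hajarnavis \cite{Haj1} proved that in a prime Noetherian PI ring a prime ideal which is invertible on one side is localisable, and that a maximal ideal which is invertible on one side is invertible. He extended the second result to semiprime PI rings in \cite{Haj2}. Chatters, Hajarnavis and Lissaman \cite{CHL} proved that in any Noetherian PI ring a non-idempotent prime ideal which is projective on the right is left localisable. A related theorem of Braun and Warfield \cite{BW} says that localisability is left-right symmetric in prime Noetherian PI rings. As far as we know, it has remained open whether the theorem on maximal ideals needs the identity. We shall show that it does, even for fully bounded domains of Krull dimension one.

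We begin in Section~\ref{projsec} with what is true in general. The graded ring of a right projective prime ideal $P$ is the tensor algebra of the bimodule $P/P^2$, and the Noetherian condition stops this tensor algebra from growing. From this we obtain left localisability for prime rings, with no identity assumed (Theorem~\ref{oreth}). For a maximal ideal we also find that $P/P^2$ is an invertible bimodule, and that $P$ itself is invertible if it lies in the Jacobson radical (Theorem~\ref{radth}). A semilocal counterexample of this kind therefore needs at least two maximal ideals.

It is easy to give a counterexample if the ring need not be prime: take the upper triangular $2\times 2$ matrices over a discrete valuation ring. The work lies in showing that a domain can have such a ring as its completion. In Section~\ref{densesec} we find a dense division subring of the quotient ring of a complete order, and in Section~\ref{complsec} we intersect it with the order. The outcome, Theorem~\ref{lechth}, determines which complete orders are completions of Noetherian domains without a polynomial identity. The counterexample is Theorem~\ref{mainth} in Section~\ref{exsec}. It also shows that the identity in the theorem of Braun and Warfield cannot be replaced by full boundedness. In Section~\ref{linksec} we use the same method to prescribe the links between maximal ideals.

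Intersecting a complete ring with a subfield of its quotient ring is a classical way to build commutative Noetherian rings, see \cite{HRW}. The model for Theorem~\ref{lechth} is the theorem of Lech \cite{Lech} characterising the completions of commutative local domains, and the later work of Heitmann \cite{Heit}. The place of algebraically independent elements is taken here by the generators of Cohn's free field, and we rely on the specialisation lemma of Cohn \cite{CohnSkew}, which grew out of Amitsur's work \cite{Amit}. Lemma~\ref{interlem} adapts the usual argument for invertible ideals (compare \cite{HL}), and the use of growth in Section~\ref{projsec} is in the spirit of Stephenson and Zhang \cite{SZ}.

Two questions are left unanswered. We do not know whether there is a counterexample which is a finitely generated algebra, and we do not know how far Theorem~\ref{lechth} extends to higher dimensions.

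\section{Prerequisites}
Rings have an identity, and `Noetherian' and `Artinian' refer to both sides. General facts on Noetherian rings can be found in \cite{GW,MR}. Let $R$ be a prime Noetherian ring, with simple Artinian quotient ring $Q$. Every nonzero ideal of $R$, and every essential one-sided ideal, contains a regular element.

\begin{defin}
For a nonzero ideal $I$ of $R$ put
\[
I^*\ =\ \{q\in Q\,|\,qI\subset R\}\ ,\qquad I^+\ =\ \{q\in Q\,|\,Iq\subset R\}\ .
\]
We call $I$ \emph{left invertible} if $I^*I=R$, \emph{right invertible} if $II^+=R$, and \emph{invertible} if both hold.
\end{defin}

As $I^*$ is the dual of the right module $I$, left invertibility says that $I$ is a generator as a right module, and similarly on the other side. By the dual basis lemma, $I$ is projective as a right module exactly when $1\in II^*$.

For a prime ideal $P$ we write $\CC(P)$ for the set of elements which are regular modulo $P$. The ideal is \emph{left localisable} if $\CC(P)$ satisfies the left Ore condition. In that case the localisation $R_P$ has Jacobson radical $R_PP$, and the factor by this radical is the quotient ring of $R/P$. An ideal $I$ has the \emph{left AR property} if for each left ideal $L$ there is an $n$ with $L\cap I^n\subset IL$. The right-handed notions are symmetric.

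If $S$ is a prime Noetherian ring whose quotient ring $\Sigma$ has length $\ell$, the \emph{rank} of a finitely generated left $S$-module $Z$ is
\[
\rk\, Z\ =\ \frac{1}{\ell}\,\mathrm{length}\,(\Sigma\tens{}_S\, Z)\ .
\]

Now let $F$ be a commutative field and $X=\{X_1,X_2,\dots\}$. An $m\times m$ matrix over a ring is \emph{full} if it is not the product of an $m\times r$ matrix and an $r\times m$ matrix with $r<m$.\begin{propos}\label{freefacts}
The following results are known.

\noindent a)\quad {\rm \cite[Section 7.5]{CohnFir}} The ring obtained from the free algebra $F\<X\>$ by universally inverting all full matrices is a division ring containing $F\<X\>$, called the free field.

\noindent b)\quad {\rm \cite{Lewin}} Let $G$ be the free group on $X$, made into an ordered group. Every full matrix over $F\<X\>$ is invertible over the Malcev-Neumann division ring $F((G))$.

\noindent c)\quad {\rm \cite[Section 6.2]{CohnSkew}} Let $D$ be a division ring with infinite centre $C$ and with $[D:C]=\infty$. Let $D_C\<X\>$ be the ring obtained by freely adjoining to $D$ variables $X$ commuting with $C$. Every full matrix over $D_C\<X\>$ is invertible for some choice of values of $X$ in $D$.
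\end{propos}

\section{Projective ideals and their tensor algebras}\label{projsec}
Throughout this section $R$ is a prime Noetherian ring, and $P$ is a nonzero prime ideal which is projective as a right module. We set $S=R/P$, with quotient ring $\Sigma$ of length $\ell$, and
\[
E_n\ =\ P^n/P^{n+1}\ ,\qquad E\ =\ E_1\ .
\]

\begin{lemma}\label{tenslem}
Each $E_n$ is a projective right $S$-module. For every left ideal $L$, multiplication gives an isomorphism
\[
E_n\tens{}_S\, (L/PL)\ \longrightarrow\ P^nL/P^{n+1}L\ .
\]
In particular $\bigoplus_{n\ge0}E_n$ is the tensor algebra of $E$ over $S$.
\end{lemma}
\proof Since $P$ is flat on the right, $P\tens_R L\cong PL$ for each left ideal $L$. Hence $P^n$ is the $n$th tensor power of $P$, so it is right projective, and $P^n\tens_R L\cong P^nL$. Then $E_n=P^n\tens_R S$ is right projective over $S$. Apply $P^n\tens_R-$ to $PL\to L\to L/PL\to 0$ to get the displayed isomorphism, and take $L=P^j$ for the last statement.\quad$\square$

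\begin{lemma}\label{interlem}
If $P^n\ne P^{n+1}$ for all $n$, then $\bigcap_n P^n=0$. If $P$ is maximal and $P\ne P^2$, then $P$ is left invertible, and $P^n\ne P^{n+1}$ for all $n$.
\end{lemma}
\proof By induction from $1\in PP^*$ and $P^*P\subset R$ we have
\[
1\in P^n(P^*)^n\ ,\qquad (P^*)^nP^n\subset R\ .
\]
The ideal $K=\bigcap_n P^n$ satisfies $P^*K\subset K$. Suppose that $K\neq 0$, and take a regular $c\in K$. The left modules $(P^*)^n$ form an ascending chain inside $Rc^{-1}$, so $(P^*)^{n+1}=(P^*)^n$ for some $n$. Then $1\in P^{n+1}(P^*)^n$, and multiplying on the right by $P^n$ gives $P^n\subset P^{n+1}$. This proves the first statement.

For the second, $P^*P$ is an ideal containing $P$, and $P=P(P^*P)$. As $P\ne P^2$ and $P$ is maximal, $P^*P=R$. If $P^n=P^{n+1}$, multiplying on the left by $(P^*)^n$ would give $R=P$.\quad$\square$

\medskip Once the powers of $P$ have zero intersection, a linear relation in $R$ has a leading term in the tensor algebra. This limits the local number of generators of every left ideal.

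\begin{propos}\label{rankprop}
Suppose that $P^n\ne P^{n+1}$ for all $n$. Then $\rk\,(L/PL)\le 1$ for every left ideal $L$ of $R$.
\end{propos}
\proof If not, the direct sum of $\ell$ copies of $L/PL$ has rank at least $\ell+1$. After clearing denominators we find $z_0,\dots,z_\ell\in L^{\oplus\ell}$ whose images $\bar z_i$ are a basis of a free $S$-submodule of $(L/PL)^{\oplus\ell}$.

Suppose that $\sum r_iz_i=0$, with the $r_i\in R$ not all zero. By Lemma~\ref{interlem} there is a largest $n$ with every $r_i$ in $P^n$. Let $t_i$ be the image of $r_i$ in $E_n$. By Lemma~\ref{tenslem},
\[
\sum_i t_i\tens \bar z_i\ =\ 0\quad\mbox{in}\quad E_n\tens{}_S\,(L/PL)^{\oplus\ell}\ .
\]
As $E_n$ is flat on the right, every $t_i$ is zero, contrary to the choice of $n$. Thus the $z_i$ give an embedding of $R^{\oplus(\ell+1)}$ in $R^{\oplus\ell}$, which is impossible because $R$ has finite uniform dimension.\quad$\square$

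\begin{theorem}\label{oreth}
Let $P$ be a prime ideal of a prime Noetherian ring $R$. Suppose that $P$ is projective as a right module and that $P^n\ne P^{n+1}$ for all $n$. Then $P$ is left localisable, and $R_P$ is a principal left ideal ring.
\end{theorem}
\proof Take $r\in R$ and $c\in\CC(P)$, and put $L=Rr+Rc$. Let $Z$ be the kernel of the surjection
\[
R\oplus R\to L\ ,\qquad (s,s')\mapsto sr-s'c\ .
\]
The image $\bar Z$ of $Z$ in $S\oplus S$ is the kernel of $S\oplus S\to L/PL$, so by Proposition~\ref{rankprop} it has rank at least 1. Since $c$ is regular in $S$, projection to the first coordinate is injective on $\bar Z$. The image is a left ideal of $S$ of rank 1, so it is essential and contains a regular element. Hence $sr=s'c$ for some $s\in\CC(P)$, which is the left Ore condition.

Any left ideal of $R_P$ has the form $R_PL\cong R_P\tens_R L$ for a left ideal $L$ of $R$. Its reduction modulo the Jacobson radical is $\Sigma\tens_S(L/PL)$, which is cyclic by Proposition~\ref{rankprop}. By Nakayama's lemma $R_PL$ is principal.\quad$\square$

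\medskip For maximal ideals we can say more, because a Noetherian bimodule over a simple ring has no torsion.

\begin{theorem}\label{radth}
Let $P$ be a non-idempotent maximal ideal of a prime Noetherian ring $R$, which is projective as a right module. Then:

\noindent a)\quad $P$ is left localisable, and $P/P^2$ is an invertible $R/P$-bimodule.

\noindent b)\quad If $P$ lies in the Jacobson radical of $R$, then $P$ is invertible.
\end{theorem}
\proof Left localisability follows from Lemma~\ref{interlem} and Theorem~\ref{oreth}.

Let $N$ be an $S$-bimodule which is finitely generated on each side. Its left torsion submodule is finitely generated on the right, so it is killed by one regular element. Its left annihilator is then a nonzero ideal of the simple ring $S$, so the torsion submodule is zero. The same holds on the right. Right multiplication by a regular element is therefore injective, and hence bijective, on the finite length module $\Sigma\tens_S N$. With the symmetric statement, this gives
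\[
N\ \subset\ \tilde N\ :=\ \Sigma\tens{}_S\, N\tens{}_S\,\Sigma\ \cong\ \Sigma\tens{}_S\, N\ \cong\ N\tens{}_S\,\Sigma\ .
\]
By Lemma~\ref{tenslem}, $\tilde E_n$ is the $n$th tensor power of $\tilde E$ over $\Sigma$. If $E$ has left rank $\lambda$ and right rank $\rho$, then $E_n$ has ranks $\lambda^n$ and $\rho^n$. As $E_n\ne0$, both $\ell\lambda^n$ and $\ell\rho^n$ are positive integers for all $n$, so $\lambda,\rho\ge1$. Proposition~\ref{rankprop} with $L=P$ gives $\lambda=1$.

Suppose that $\rho>1$. Choose $j$ with $\rho^j\ge2$, and $m_1,m_2\in P^j$ whose images $\bar m_i$ in $\tilde E_j$ are a basis of a free right $\Sigma$-submodule. A nontrivial relation $m_1r_1+m_2r_2=0$ would have a leading term
\[
\bar m_1\tens t_1+\bar m_2\tens t_2\ =\ 0\quad\mbox{in}\quad \tilde E_j\tens{}_\Sigma\,\tilde E_n\ ,
\]
with $t_1,t_2\in E_n\subset\tilde E_n$ not both zero. This cannot happen, as the free submodule is a direct summand. So $R\oplus R$ embeds in $R$ as a right module, a contradiction. Hence $\rho=1$.

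Now $\tilde E=\Sigma b$ is free on the left, and $b\,\sigma=\tau(\sigma)\,b$ for an injective endomorphism $\tau$ of $\Sigma$. The right submodule $b\Sigma$ has rank 1, so it is all of $\tilde E$, and $\tau$ is an automorphism. It follows that left multiplication identifies $\Sigma$ with $\End(\tilde E_\Sigma)$. Thus $S'=\End(E_S)$ is a ring between $S$ and $\Sigma$. Evaluation on right generators embeds $S'$ in a finite sum of copies of $E$, so $S'$ is a finitely generated left $S$-module. The ideal $\{s\in S\,|\,S's\subset S\}$ therefore contains a regular element, and simplicity gives $S'=S$. Also $E_S$ is a nonzero finitely generated projective module over a simple ring, so it is a generator. By Morita's theorem $E$ is invertible, proving (a).

For (b), let $R'=\{q\in Q\,|\,qP\subset P\}$, so that $PP^*\subset R'$. Each element of $R'$ acts on $E$, and by (a) it acts in the same way as some element of $R$. If $q\in R'$ acts as zero, then
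\[
q\ \in\ qPP^*\ \subset\ P^2P^*\ \subset\ PR'\ .
\]
Thus $R'=R+PR'$. For a regular $c\in P$ we have $R'\subset Rc^{-1}$, so $R'$ is a finitely generated left $R$-module. If $P$ lies in the Jacobson radical, Nakayama's lemma gives $R'=R$. Then $PP^*=R$, so $P^*\subset P^+$ and $P$ is right invertible. It is left invertible by Lemma~\ref{interlem}.\quad$\square$

\section{Dense division subrings}\label{densesec}
The rest of the paper shows that the hypothesis on the radical in Theorem~\ref{radth} cannot be removed. Fix a finite or countable field $k$.

\begin{defin}\label{orderdef}
By a \emph{complete order} we mean a nonzero $k$-algebra $\Lambda$ with a central non-zero-divisor $x$, such that $\Lambda$ is $x$-adically complete and separated, and $\Lambda/x\Lambda$ is Artinian and at most countable. We write $\CA=\Lambda[x^{-1}]$, and give $\CA$ the topology with the $x^n\Lambda$ as basic neighbourhoods of zero.
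\end{defin}

The associated graded ring of $\Lambda$ is a polynomial ring over $\Lambda/x\Lambda$, so $\Lambda$ is Noetherian. Completeness also shows that $x$ lies in the Jacobson radical, and that $\CA$ contains the countably infinite field $F=k(x)$ in its centre.

\begin{lemma}\label{artlem}
The ring $\CA$ is Artinian.
\end{lemma}
\proof A strict chain of $m+1$ right ideals from $0$ to $\CA$ meets $\Lambda$ in a filtration with $m$ nonzero factors. Each factor $N$ is finitely generated and has no $x$-torsion. Reduction modulo $x$ is therefore exact on the filtration, and $N/xN\ne0$ by Nakayama's lemma. So $m$ is at most the length of $\Lambda/x\Lambda$. The same applies on the left.\quad$\square$

\begin{lemma}\label{speclem}
Suppose that no simple factor ring of $\CA$ is PI, and let $A$ be a full matrix over $F\<X\>$. Then the set of sequences $u=(u_1,u_2,\dots)$ in $\CA$ for which $A(u)$ is invertible is open and dense in the product topology.
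\end{lemma}
\proof Only finitely many variables occur in $A$. Suppose that $A(u)^{-1}$ exists, with entries in $x^{-s}\Lambda$. For $u'$ near $u$ the entries of $A(u')-A(u)$ lie in $x^{s+1}\Lambda$, and $A(u')$ is invertible by the geometric series. So the set is open.

A matrix over $\CA$ is invertible if and only if it is invertible over each of the finitely many simple factors $M_d(D)$. The centre $C$ of such a division ring $D$ contains $F$, and $[D:C]=\infty$ since $M_d(D)$ is not PI. There is a homomorphism $D_C\<X\>\to D((G))$ which is the identity on $D$ and on $X$. By Proposition~\ref{freefacts}(b) it takes $A$ to an invertible matrix over a division ring. Hence $A$ is full over $D_C\<X\>$, and by Proposition~\ref{freefacts}(c) it is invertible at some values in $D\subset M_d(D)$. Lifting these values from all the simple factors at once, we get a sequence $v$ in $\CA$ with $A(v)$ invertible.

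Now take any sequence $u$, and for a central variable $t$ put
\[
H(t)\ =\ A\big(u+t\,(v-u)\big)\ .
\]
In each simple factor this is a square matrix over $D[t]$. By the Euclidean algorithm it can be made triangular using row operations which are invertible over $D[t]$. Evaluation at a central element is a ring homomorphism and $H(1)$ is invertible, so the diagonal entries are nonzero polynomials. Each has only finitely many central roots. Therefore $H(t)$ is invertible over $\CA$ for all but finitely many $t\in F$. In particular $H(x^n)$ is invertible for all large $n$, and $u+x^n(v-u)$ converges to $u$.\quad$\square$

\begin{propos}\label{denseprop}
If no simple factor ring of $\CA$ is PI, then $\CA$ has a dense division subring $Q$ containing $F$. It can be taken to be a free field over $F$.
\end{propos}
\proof Since $\Lambda/x\Lambda$ is at most countable, there are countably many cosets $a+x^n\Lambda$ with $a\in\CA$ and $n\ge0$. List them as $Y_1,Y_2,\dots$, and let $Y=\prod_i Y_i$. This is a nonempty completely metrisable space. For a full matrix $A$, invertibility of $A(u)$ depends on finitely many coordinates, and each $Y_i$ is open in $\CA$. So by Lemma~\ref{speclem} the condition defines a dense open subset of $Y$.

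There are countably many matrices over $F\<X\>$. By Baire's theorem there is a $u\in Y$ at which all full matrices are invertible. By Proposition~\ref{freefacts}(a), the map $X_i\mapsto u_i$ extends to a homomorphism from the free field to $\CA$, which is necessarily injective. Its image $Q$ meets every $Y_i$.\quad$\square$

\medskip Note that $\CA$ may have idempotents and a nonzero radical, so these are limits of elements of the division ring $Q$. The presentation of the free field by inverted matrices matters here, since invertibility of a matrix can be tested modulo the radical.

\section{Completions of Noetherian domains}\label{complsec}

\begin{propos}\label{interprop}
Let $\Lambda$ be a complete order, and let $Q$ be a dense division subring of $\CA$ containing $F$. Put $R=Q\cap\Lambda$. Then:

\noindent a)\quad The map $R/x^nR\to\Lambda/x^n\Lambda$ is an isomorphism for every $n$.

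\noindent b)\quad Every nonzero left or right ideal of $R$ contains a power of $x$.

\noindent c)\quad $R$ is a semilocal, fully bounded Noetherian domain of Krull dimension one. Its quotient ring is $Q$, and $x$ lies in its Jacobson radical.
\end{propos}
\proof The map in (a) is onto by density. It is injective because $x^{-1}\in Q$, so that $Q\cap x^n\Lambda=x^nR$. Every element of $Q$ is taken into $\Lambda$ by a power of $x$, so $Q=R[x^{-1}]$. For nonzero $r\in R$ we have $x^nr^{-1}\in R$ for some $n$, and then $x^n\in rR\cap Rr$. This proves (b).

By (a) and (b), the quotient of $R$ by any nonzero one-sided ideal has finite length. So $R$ is Noetherian of Krull dimension at most one, and it is not Artinian as $x$ is not a unit. It is bounded by (b), and its proper factor rings are Artinian, so it is fully bounded. For $r\in R$ the inverse of $1-xr$ lies in both $\Lambda$ and $Q$. Hence $x$ is in the Jacobson radical, and $R$ is semilocal.\quad$\square$

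\begin{theorem}\label{lechth}
For a complete order $\Lambda$, the following are equivalent:

\noindent $I$)\quad No simple factor ring of $\Lambda[x^{-1}]$ is PI.

\noindent $II$)\quad $\Lambda$ is the $x$-adic completion of a subring $R$ containing $x$, which is a Noetherian domain and is not PI.

\noindent When these hold, $R$ can be taken as in Proposition~\ref{interprop}.
\end{theorem}
\proof ($I\Rightarrow II$)\quad Use Propositions~\ref{denseprop} and \ref{interprop}. For large $n$ the ring $R$ contains the free algebra on $x^nu_1$ and $x^nu_2$, so it is not PI.

($II\Rightarrow I$)\quad As $x$ is central, the Artin-Rees lemma shows that $x$-adic completion is exact on finitely generated $R$-modules. Left multiplication by a nonzero $r\in R$ is injective on $R$, hence on $\Lambda$, and hence on $\CA$. By Lemma~\ref{artlem}, $r$ is a unit of $\CA$. So $R$ embeds in every simple factor of $\CA$, and none of these is PI.\quad$\square$

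\medskip Only the following case is needed for the examples.

\begin{cor}\label{seriescor}
Let $B$ be a countable Artinian $k$-algebra with a unital division subring $D$ which is not PI. Then $B[[x]]$ is the completion of a domain $R=Q\cap B[[x]]$ as in Proposition~\ref{interprop}. In particular $R/xR\cong B$.
\end{cor}
\proof Every simple factor of $B((x))$ contains a copy of $D$.\quad$\square$

\section{A maximal ideal which is invertible on one side only}\label{exsec}
Let $D$ be a countable division algebra over $k$ which is not PI, for instance the free field over $k$. Let $B_1$ be either $D$ or $D[\epsilon]/(\epsilon^2)$, with $\epsilon$ central. For $n\ge1$ let $W=D^{\oplus n}$, with $\epsilon$ acting as zero, and set
\[
B\ =\ \left(\begin{array}{cc}B_1&W\\0&D\end{array}\right)\ ,\qquad
e\ =\ \left(\begin{array}{cc}1&0\\0&0\end{array}\right)\ ,\qquad
f\ =\ \left(\begin{array}{cc}0&0\\0&1\end{array}\right)\ .
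\]
Put $\Lambda=B[[x]]$, and take $R=Q\cap\Lambda$ from Corollary~\ref{seriescor}. The constant term of the lower right entry is a homomorphism from $\Lambda$ onto $D$, with kernel
\[
\hat M\ =\ e\Lambda+xf\Lambda\ =\ (e+xf)\,\Lambda\ .
\]
Let $M=R\cap\hat M$. By density $R/M\cong D$, so $M$ is a maximal ideal.

\begin{propos}\label{rightprop}
There is an $a\in R$ with $M=aR$. For every $j\ge 1$,
\[
M^j\ =\ R\cap(e\Lambda+x^jf\Lambda)\ .
\]
\end{propos}
\proof Choose $a\in R$ congruent to $e+xf$ modulo $x^2\Lambda$. The inverse of $e+xf$ in $\CA$ is $e+x^{-1}f$, and
\[
(e+x^{-1}f)\,a\ \in\ 1+x\Lambda
\]
is a unit of $\Lambda$. Hence $a\Lambda=\hat M$. As $a$ is a unit of $Q$,
\[
M\ =\ Q\cap a\Lambda\ =\ a\,(Q\cap\Lambda)\ =\ aR\ .
\]
Since $M$ and $\hat M$ are two-sided ideals, $M^j=a^jR$ and $\hat M^j=a^j\Lambda=(e+x^jf)\Lambda$. Intersecting the latter with $Q$ gives the formula.\quad$\square$

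\begin{propos}\label{leftprop}
As a left module over $R/xR=B$,
\[
M/xM\ \cong\ Be\,\oplus\, W\,\oplus\, T\ ,
\]
where $W$ denotes the ideal $eBf$ and $T=Bf/W$. The left $R$-module $M$ is neither projective nor a generator.
\end{propos}
\proof We have $M\cap x\hat M=xM$, and $x\hat M$ contains $x^2\Lambda$, so density gives $M/xM\cong\hat M/x\hat M$. The first column of $\hat M$ is $\Lambda e$, which reduces to $Be$. The second column is
\[
\hat Mf\ =\ \left(\begin{array}{c}W[[x]]\\ xD[[x]]\end{array}\right)\ .
\]
Left multiplication by $W$ takes the lower entry into $xW[[x]]\subset x\hat Mf$. So the reduction of this column splits as $W\oplus T$.

The module $Bf$ is indecomposable, as its endomorphism ring is a division ring. Its proper nonzero quotient $T$ is therefore not projective. Also the nonzero ideal $W$ kills all three summands, so $M/xM$ is not faithful and is not a generator. Both properties would pass from $M$ to $M/xM$.\quad$\square$

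\begin{propos}\label{locprop}
The ideal $M$ is left localisable and has the left AR property. It is not right localisable and does not have the right AR property.
\end{propos}
\proof By Proposition~\ref{rightprop}, $M$ is right projective with distinct powers, so it is left localisable by Theorem~\ref{oreth}.

A nonzero left ideal $L$ contains some $x^m$, and then $x^{m+1}R\subset ML$. Choose $e'\in M$ congruent to $e$ modulo $x^{m+1}\Lambda$. If $z\in L\cap M^{m+1}$, then Proposition~\ref{rightprop} shows that $z-e'z$ lies in $R\cap x^{m+1}\Lambda=x^{m+1}R$. Hence $z\in ML$, which is the left AR property.

For the right side, fix a nonzero $w\in W$, and write a bar for reduction from $R$ to $B$. Choose $r,c\in R$ with $\bar r=w$ and $\bar c=f$, so that $c\in\CC(M)$. If $rc'=cr'$ with $c'\in\CC(M)$, then $w\,\bar c'$ lies in $eB\cap fB=0$. But the lower right entry of $\bar c'$ is a nonzero element of $D$, so $w\,\bar c'\ne0$. Thus the right Ore condition fails.

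Finally let $L$ be the inverse image of $W$ in $R$. The image of $LM$ in $B$ is $WeB=0$. For any $j\ge 1$, an element of $R$ congruent to $w$ modulo $x^j\Lambda$ lies in $L\cap M^j$ and has image $w$. So $L\cap M^j\not\subset LM$.\quad$\square$

\begin{theorem}\label{mainth}
Let $k$ be a finite or countable field, and $n\ge1$. There is a $k$-algebra $R$ which is a semilocal, fully bounded Noetherian domain of Krull dimension one and global dimension two, with exactly two maximal ideals. One of them, $M$, has the following properties:

\noindent a)\quad $M$ is a principal right ideal, and is left invertible.

\noindent b)\quad $M$ is not right invertible. As a left module it is not projective, and it needs at least $n+1$ generators.

\noindent c)\quad $M$ is localisable on the left but not on the right, and has the AR property on the left but not on the right.
\end{theorem}
\proof Take $B_1=D$ in the construction. The ring $B$ has two maximal ideals, and $x$ lies in the Jacobson radical of $R$, so $R$ has two as well. Also $B$ has global dimension one. By the change of rings theorem for a regular central element of the Jacobson radical \cite[Theorem 7.3.7]{MR}, the global dimension of $R$ is one more than that of $R/xR$, so it is two. The other properties of $R$ are in Proposition~\ref{interprop}.

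Since $M=aR$ we have $a^{-1}\in M^*$ and $M^*M=R$, giving (a). By Proposition~\ref{leftprop}, $M$ is not left projective, and it is not right invertible because it is not a left generator. It maps onto $Be\oplus W$, a vector space of dimension $n+1$ over the factor ring $B_1=D$ of $R$, which gives the bound in (b). Part (c) is Proposition~\ref{locprop}.\quad$\square$

\begin{example}
Take $B_1=D[\epsilon]/(\epsilon^2)$ instead. A minimal projective resolution of $W$ over $B_1=Be$ is also one over $B$, and it does not terminate. A finite projective resolution of the left module $M$ would stay exact modulo $x$, since $M$ has no $x$-torsion, and this would contradict Proposition~\ref{leftprop}. So a maximal ideal of a Noetherian domain can be free of rank one on the right, and have infinite projective dimension on the left.
\end{example}

\section{Examples with prescribed links}\label{linksec}
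If $P$ and $P'$ are maximal ideals with Artinian factor rings, there is a \emph{link} from $P$ to $P'$ when $P\cap P'\ne PP'$. The behaviour in Section~\ref{exsec} comes from a link which runs in one direction only. In fact the links between distinct maximal ideals of a domain can be chosen freely.

\begin{propos}
Let $\Gamma$ be a nonempty finite directed graph without multiple arrows, having a loop at every vertex. There is a semilocal, fully bounded Noetherian domain of Krull dimension one whose maximal ideals and links form the graph $\Gamma$.
\end{propos}
\proof Take the path algebra over $D$ of $\Gamma$ with its loops removed, and let $B$ be its quotient by the paths of length two. Write $e_i$ for the vertex idempotents and $N$ for the radical, with an arrow from $i$ to $j$ lying in $e_iNe_j$. Take $R$ from Corollary~\ref{seriescor}. Its maximal ideals $P_i$ are the inverse images of the maximal ideals $\bar P_i=N+\sum_{j\ne i}De_j$ of $B$.

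For $i\ne j$ we have $P_i+P_j=R$, so $xR=P_ix+xP_j\subset P_iP_j$. The quotient $(P_i\cap P_j)/P_iP_j$ can therefore be computed in $B$. It is unchanged by multiplying by $e_i$ on the left and $e_j$ on the right. As $e_i\bar P_i=e_iN$, $\bar P_je_j=Ne_j$ and $N^2=0$, it is isomorphic to $e_iNe_j$. So there is a link from $P_i$ to $P_j$ exactly when there is an arrow from $i$ to $j$.

Lastly, killing $N$ and the $e_j$ with $j\ne i$ gives a surjection
\[
R\ \longrightarrow\ R/x^2R\ \cong\ B[x]/(x^2)\ \longrightarrow\ D[x]/(x^2)\ ,
\]
which takes $P_i$ onto the ideal generated by $x$. Hence $P_i\ne P_i^2$, and every $P_i$ is linked to itself.\quad$\square$

\end{document}
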